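\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\St}{\operatorname{St}}
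\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Algebraic Brauer Groups of K3 Surfaces over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swinnerton-Dyer and Corn listed the possible Brauer groups, modulo constants, of del Pezzo surfaces. We solve the corresponding problem for algebraic Brauer groups of K3 surfaces. A direct sum of cyclic groups of prime power orders $q_1,\dots,q_r$ is isomorphic to $\Br_1(X)/\Br_0(X)$ for a K3 surface $X$ of geometric Picard number $\rho$ over some number field if and only if $\sum(q_i-1)\le\rho-1$, apart from fifteen groups which are missing for $\rho=20$. Thus exactly $1333$ groups occur, and the optimal bound for their order is $2^{19}$. The constraints come from counting lattice points in orbit polytopes. The surfaces come from rootless lattices with a finite group action, through the Torelli theorem and complex multiplication.
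\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Brauer--Manin obstruction to rational points on a variety over a number field depends only on its Brauer group modulo constants, and a basic problem is to find the groups which arise in a given class of varieties. Swinnerton-Dyer \cite{SD93} found the list for cubic surfaces, and Corn \cite{Cor07} extended it to all del Pezzo surfaces. There the Galois group acts on the Picard lattice through a subgroup of $W(E_8)$, so the problem is a finite computation. K3 surfaces have infinitely many Picard lattices, and much less is known. Skorobogatov--Zarhin \cite{SZ08} proved that their Brauer groups are finite modulo constants, and V\'arilly-Alvarado \cite{VA17} conjectured uniform bounds. For the algebraic part, V\'arilly-Alvarado--Viray \cite[Lemma 6.4]{VAV17} obtained a uniform bound from the boundedness of finite subgroups of $\GL_n(\Z)$. The algebraic part has been computed exactly in special families, such as diagonal quartics \cite{Bri06} and diagonal surfaces of degree two \cite{CN18,GLN22}. To our knowledge, neither the optimal bound nor the list of possible groups was known.

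In this paper we determine the list, for each value of the Picard number.

We need some notation. For a K3 surface $X$ over a field $k$ of characteristic zero, put $\overline X=X\otimes\bar k$ and $\rho(\overline X)=\rank\Pic(\overline X)$. Let $\Br_0(X)$ be the image of $\Br(k)$ in $\Br(X)$, and let $\Br_1(X)$ be the kernel of $\Br(X)\to\Br(\overline X)$. The Hochschild--Serre spectral sequence gives an injection
\[
\Br_1(X)/\Br_0(X)\hookrightarrow H^1(k,\Pic(\overline X)),
\]
which is bijective for a number field because $H^3(k,\bar k^\times)=0$. We call the group on the left the \emph{algebraic Brauer group} of $X$.

\begin{definition}
Write a finite abelian group as $B=\bigoplus_{i=1}^r\Z/q_i$ with prime powers $q_i>1$, and put
\[
\delta(B)=\sum_{i=1}^r(q_i-1).
\]
We call $B$ \emph{exceptional} if $\delta(B)=19$ and each of the numbers $2$ and $4$ occurs an odd number of times among the $q_i$.
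\end{definition}

There are fifteen exceptional groups. They are listed in Appendix \ref{app:count}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le\rho\le20$ and let $B$ be a finite abelian group. The following are equivalent:
\begin{enumerate}
\item $B$ is the algebraic Brauer group of a K3 surface $X$ over some number field, with $\rho(\overline X)=\rho$;
\item $B\cong H^1(k,\Pic(\overline X))$ for a K3 surface $X$ over some field $k$ of characteristic zero, with $\rho(\overline X)=\rho$;
\item $\delta(B)\le\rho-1$, and $B$ is not exceptional.
\end{enumerate}
\end{theorem}

The number field in (1) depends on $B$. We do not determine the list over a fixed field such as $\Q$.

\begin{corollary}\label{cor:main}
Exactly $1333$ groups are algebraic Brauer groups of K3 surfaces over number fields. The largest order is $2^{19}$, attained only by $(\Z/2)^{19}$. An integer $m\ge1$ is the order of an element of one of these groups if and only if $\delta(\Z/m)\le19$. In particular, the primes which occur are those up to $19$, and the largest order of an element is $840$.
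\end{corollary}

The necessity of (3) rests on a result about integral representations. For a finite group $G$, a \emph{$G$-lattice} is a $G$-module which is free of finite rank over $\Z$. For a finite $G$-set $\Omega$, let $I(\Omega)$ be the kernel of the augmentation $\Z[\Omega]\to\Z$. This is the module underlying the root lattice $A_{|\Omega|-1}$. We write $B_p$ for the $p$-primary part of $B$.

\begin{theorem}\label{thm:lattice}
Let $L$ be a $G$-lattice, $n=\rank L-\rank L^G$ and $B=H^1(G,L)$.
\begin{enumerate}
\item For every prime $p$ we have $\delta(B_p)\le n$ (Proposition \ref{prop:oneprime}).
\item If $G$ is a $p$-group, $L^G=0$ and $\delta(B)=n$, then $L$ has a submodule $\bigoplus I(\Omega_i)$ of finite index prime to $p$, where $\Omega_i$ is a transitive $G$-set with $q_i$ elements (Proposition \ref{prop:equality}).
\item If $n\le19$, then $\delta(B)\le n$ (Proposition \ref{prop:allprimes}).
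\end{enumerate}
\end{theorem}

Part (3) gives the inequality in Theorem \ref{thm:main}. Part (2) leads to a parity condition on invariant even forms, which excludes the exceptional groups. The proof of (3) uses the classification of finite simple groups, through the list of simple groups with a character of degree at most $19$ \cite{HM01}. The existence part of Theorem \ref{thm:main} does not use it.

We now indicate which methods come from earlier work. The invariant $\delta$ is due to Lorenzini \cite{Lor93}. He and Edixhoven \cite{Edi95} proved inequalities of the above kind for a single automorphism, in their study of component groups of N\'eron models. Our use of orbit polytopes is a lattice point version of the familiar fact that the index of a Brauer class divides the Euler characteristics of twisted line bundles; see for instance \cite{Kol18}. Part (2) is similar in spirit to Weiss's criterion for permutation lattices \cite{Wei88}. In the construction, the local-global method for isometries of unimodular lattices follows Gross--McMullen \cite{GM02} and Bayer-Fluckiger--Taelman \cite{BT20}. Removing roots by a modification at auxiliary primes is an idea of McMullen \cite{McM11}, and the equivariant comparison of a rootless lattice with an overlattice having roots is used by Wang--Zheng \cite{WZ24}. The descent to a number field adapts that of Valloni \cite{Val23}, who constructs models with trivial Galois action on the Picard lattice. The final specialization argument is that of Terasoma \cite{Ter85} and Ellenberg \cite{Ell04}.

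\medskip
\noindent\textbf{Structure of the paper}: Section \ref{sec:prelim} contains elementary facts on lattices. In \S\ref{sec:polytope} we treat one prime at a time and derive the parity condition. In \S\ref{sec:allprimes} we treat all primes together. The necessity of the conditions in Theorem \ref{thm:main} is proved in \S\ref{sec:constraints}, and their sufficiency in \S\ref{sec:construction}. Appendix \ref{app:simple} contains the data on simple groups, and Appendix \ref{app:count} the enumeration.

\section{Preliminaries on Lattices}\label{sec:prelim}

\subsection{The Invariant $\delta$}
Clearly $\delta(B\oplus B')=\delta(B)+\delta(B')$. The following lemma will be used without further reference.

\begin{lemma}
If $B'$ is a proper subgroup or a proper quotient of $B$, then $\delta(B')<\delta(B)$.
\end{lemma}
\begin{proof}
For each prime, list the elementary divisors in decreasing order. Those of $B'$ divide the corresponding ones of $B$.
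\end{proof}

\subsection{First Cohomology}
A rational representation means a finite-dimensional $\Q[G]$-module $V$. A $G$-lattice in $V$ is always of full rank.

For any $G$-lattice $L$, the quotient $L/L^G$ has no nonzero fixed vector. Since $H^1(G,\Z)=0$, we have an injection
\begin{equation}\label{eq:inj}
H^1(G,L)\hookrightarrow H^1(G,L/L^G).
\end{equation}
When $L^G=0$ and $V=L\otimes\Q$, we identify
\[
H^1(G,L)=(V/L)^G.
\]
In this case $H^1(G,L)$ depends only on the image of $G$ in $\GL(L)$, and it is contained in $H^1(H,L)$ for every subgroup $H$ with $V^H=0$.

\begin{lemma}\label{lem:basic}
Suppose $L^G=0$, and put $B=(V/L)^G$.
\begin{enumerate}
\item If $x\in V$ represents $b\in B$, then the order of $b$ divides the size of the orbit $Gx$.
\item If $Q\le G$ has order prime to $p$, then every element of $B_p$ is represented by a vector in $V^Q$.
\item If $V=V'\oplus V''$ as representations and $\pr''$ is the projection to $V''$, then there is an exact sequence
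\[
0\to H^1(G,L\cap V')\to B\to H^1(G,\pr''L).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The sum of the vectors in $Gx$ is zero and represents $|Gx|\,b$, which gives (1). The vector $\sum_{g\in Q}gx$ represents $|Q|\,b$, which gives (2). Part (3) is the long exact sequence.
\end{proof}

\subsection{Even Lattices}
We refer to \cite{Nik79} and \cite{OM63}. For an even lattice $N$ over $\Z$ or $\Z_p$, we write $A_N=N^\vee/N$. A root is a vector of square $-2$. The hyperbolic plane is denoted by $U$, and the K3 lattice by $\Lambda$. It is the unique even unimodular lattice of signature $(3,19)$, and $\det\Lambda=-1$.

Let $N\subset\Lambda$ be primitive and nondegenerate, with orthogonal complement $T$. Then $A_N\cong A_T$, so $A_N$ is generated by $22-\rank N$ elements. A pair of isometries of $N$ and $T$ extends to $\Lambda$ exactly when they agree on this group.

Even unimodular $\Z_p$-lattices are classified by the rank and the determinant modulo squares of units. For $p=2$ they are $U^a$ and $U^{a-1}\oplus A_2$.

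\section{Orbit Polytopes}\label{sec:polytope}

\subsection{The Bound at One Prime}
We use the following theorem of Bernstein \cite{Ber76} and P.~McMullen \cite{McM77}. Let $P_1,\dots,P_r$ be polytopes with vertices in a lattice $L$ of rank $n$. Then the number of points of $L$ in the Minkowski sum $k_1P_1+\dots+k_rP_r$ is a polynomial in $k\in\Z_{\ge0}^r$ of total degree at most $n$. Its homogeneous part of degree $n$ is the volume of the sum, where $L$ has covolume $1$.

Let $L$ be a $G$-lattice of rank $n$ with $L^G=0$, and let $B=H^1(G,L)$. Write $B_p=\bigoplus_{i=1}^r\langle b_i\rangle$ with $b_i$ of order $q_i$. Choose representatives $x_i\in V$, and let $P_i$ be the convex hull of $Gx_i$. For $k\in\Z_{\ge0}^r$ put
\[
X(k)=\Big(\sum k_iP_i\Big)\cap\Big(\sum k_ix_i+L\Big),\qquad f(k)=|X(k)|.
\]
The polytope $P_i-x_i$ has vertices in $L$. Hence $f$ is a polynomial of degree at most $n$. The set $X(k)$ is $G$-stable and consists of representatives of $\sum k_ib_i$. By Lemma \ref{lem:basic}(1),
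\begin{equation}\label{eq:div}
f(0)=1,\qquad\text{and the order of }\textstyle\sum k_ib_i\text{ divides }f(k).
\end{equation}
Let $\Delta_i$ be the forward difference operator in $k_i$, and put
\[
e=(\Delta_1^{q_1-1}\cdots\Delta_r^{q_r-1}f)(0).
\]
This is an integral combination of the values $f(k)$ with $0\le k_i<q_i$, and the coefficient of $f(0)$ is $\pm1$. All the other values are divisible by $p$. Therefore
\begin{equation}\label{eq:unit}
e\equiv\pm1\pmod p.
\end{equation}

\begin{proposition}\label{prop:oneprime}
For every $G$-lattice $L$ and every prime $p$, we have $\delta(H^1(G,L)_p)\le\rank L-\rank L^G$.
\end{proposition}
\begin{proof}
By \eqref{eq:inj} we may assume $L^G=0$. Since $e\ne0$, the degree of $f$ is at least $\sum(q_i-1)$.
\end{proof}

\subsection{The Case of Equality}

\begin{lemma}\label{lem:interpolation}
Let $q>1$ be a power of $p$, and let $F$ be a polynomial of degree less than $q$ with integer values on $\Z_{\ge0}$. Suppose that $p\nmid F(0)$, and that $q/\gcd(j,q)$ divides $F(j)$ for $0<j<q$. Then $pq\nmid F(j)$ for some positive integer $j$ prime to $p$.
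\end{lemma}
\begin{proof}
Assume the contrary. Lagrange interpolation at $0,\dots,q-1$ gives
\[
F(q+1)=\sum_{j=0}^{q-1}(-1)^{q-1-j}\binom{q+1}{j}(q-j)F(j).
\]
The left side and the terms with $p\nmid j$ are divisible by $pq$. If $p\mid j$ and $0<j<q$, then $q$ divides $(q-j)F(j)$, and $p$ divides $\binom{q+1}{j}=\binom qj+\binom q{j-1}$. So the remaining term $\pm qF(0)$ is divisible by $pq$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:equality}
Let $G$ be a $p$-group and $L$ a $G$-lattice with $L^G=0$. Suppose $H^1(G,L)\cong\bigoplus\Z/q_i$ with $\sum(q_i-1)=\rank L$. Then there are transitive $G$-sets $\Omega_i$ with $|\Omega_i|=q_i$ and an embedding of $G$-modules $\bigoplus I(\Omega_i)\hookrightarrow L$ of finite index prime to $p$.
\end{proposition}
\begin{proof}
Here $B=B_p$. Keep the notation above, and put
\[
F(j)=(\Delta_2^{q_2-1}\cdots\Delta_r^{q_r-1}f)(j,0,\dots,0).
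\]
Its degree is at most $n-\sum_{i\ge2}(q_i-1)=q_1-1$. By \eqref{eq:div}, it satisfies the hypotheses of Lemma \ref{lem:interpolation} with $q=q_1$. Hence there is $k$ with $p\nmid k_1$ and $pq_1\nmid f(k)$. As $G$ is a $p$-group, $X(k)$ contains an orbit of size at most $q_1$. The order of $c=\sum k_ib_i$ is at least $q_1$, and it divides the size of this orbit. So both are equal to $q_1$.

Now $c,b_2,\dots,b_r$ is again a basis of $B$, with the same orders. We repeat the argument for each index in turn. In the end we obtain a basis with representatives $x_i$ whose orbits $\Omega_i=Gx_i$ have exactly $q_i$ elements.

Form $f$ with these representatives. By \eqref{eq:unit} it has degree $n$, so $\sum P_i$ has positive volume. But $\dim P_i\le q_i-1$, and these bounds add up to $n$. Thus the $P_i$ are simplices spanning complementary subspaces. The natural map $\bigoplus I(\Omega_i)\to L$ is therefore injective, of some finite index $m$, and
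\[
\operatorname{vol}\Big(\sum k_iP_i\Big)=m\prod_i\frac{k_i^{q_i-1}}{(q_i-1)!}.
\]
It follows that $m=e$, which is prime to $p$.
\end{proof}

\subsection{A Parity Condition for Even Forms}

\begin{proposition}\label{prop:parity}
Let $P$ be a $2$-group, and let $\Omega_1,\dots,\Omega_r$ be transitive $P$-sets of sizes $q_i>1$. Assume $q_1\ge8$ and $q_i<q_1$ for $i\ge2$. Suppose that $M=\bigoplus I(\Omega_i)$ has a $P$-invariant even symmetric bilinear form whose radical on $M/2M$ has dimension at most $1$. Then the number of indices with $q_i=2$ is even.
\end{proposition}
\begin{proof}
We identify $\bar I_i=I(\Omega_i)/2I(\Omega_i)$ with the space of subsets of $\Omega_i$ of even size. Its only nonzero fixed vector is $s_i=\Omega_i$.

We first show that $s_1$ lies in the radical. Choose $\omega_i\in\Omega_i$ and put
\[
x_i=\omega_i-\frac1{q_i}\sum_{\omega\in\Omega_i}\omega.
\]
Then $q_ix_i\in M$ reduces to $s_i$, and the vectors $(g-1)x_j$ span $M$. For $j\ge2$ we have
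\[
(q_1x_1,(g-1)x_j)=\frac{q_1}{q_j}\big((g^{-1}-1)x_1,q_jx_j\big)\in2\Z.
\]
For $j=1$, the square of $(g-1)x_1$ is even and equals $-2(x_1,(g-1)x_1)$. So $(q_1x_1,(g-1)x_1)$ is even too. Hence $s_1$ spans the radical, and
\[
Z=(\bar I_1/\langle s_1\rangle)\oplus\bar I_2\oplus\dots\oplus\bar I_r
\]
has a nondegenerate invariant alternating form.

For an $\F_2[P]$-module $Y$, let $t(Y)$ be the rank of the map $Y^P\to Y_P$ from invariants to coinvariants. It is additive in direct sums. If $Y$ has a nondegenerate invariant symmetric form, then $(Y^P)^\perp$ is the kernel of $Y\to Y_P$, so $t(Y)$ is the rank of the form on $Y^P$. In particular $t(Z)$ is even.

If $q_i=2$, then $t(\bar I_i)=1$. If $q_i\ge4$, then $\bar I_i$ has dimension greater than $1$, and it is indecomposable because its fixed space is a line. So it has no trivial summand, and $t(\bar I_i)=0$.

Finally, $\bar I_1/\langle s_1\rangle$ has the nondegenerate invariant form $(A,A')\mapsto|A\cap A'|$. A fixed vector is a $P$-stable pair $\{A,\Omega_1\setminus A\}$. Two such pairs cut $\Omega_1$ into at most four nonempty blocks, which $P$ permutes transitively. The size of each block is a multiple of $q_1/4$, hence even. Thus the form vanishes on fixed vectors, and $t(\bar I_1/\langle s_1\rangle)=0$. We conclude that $t(Z)$ is the number of indices with $q_i=2$.
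\end{proof}

\section{Lattices of Rank at Most $19$}\label{sec:allprimes}

We now add up the bounds for the different primes. The obstacle is that one irreducible representation may contribute at several primes.

\subsection{Mixed Representations}
For a rational representation $V$ of $G$, let $\pi(V)$ be the set of primes $p$ such that $L/pL$ has a trivial composition factor. By Brauer--Nesbitt, this does not depend on the $G$-lattice $L$ in $V$. Similarly, for a complex character $\psi$, let $\pi(\psi)$ be the set of primes at which its reduction contains the trivial Brauer character. This set is unchanged by Galois conjugation and by automorphisms of $G$. We call an irreducible rational representation $W$ \emph{mixed} if $|\pi(W)|\ge2$.

We use the following facts.
\begin{itemize}
\item[(F1)] If $V^G=0$ and $p\notin\pi(V)$, then $H^1(G,L)_p=0$. Indeed, its $p$-torsion is $(L/pL)^G$.
\item[(F2)] If a subgroup of order prime to $p$ has no nonzero fixed vector in $\psi$, then $p\notin\pi(\psi)$. The same holds if $\psi$ is a nontrivial irreducible character of $p$-defect zero.
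\item[(F3)] If $W$ is irreducible and $S$ is subnormal in $G$, then $\pi(W)\subset\pi(\psi)$ for every complex irreducible constituent $\psi$ of $W|_S$. This follows by repeated use of Clifford's theorem.
\end{itemize}

We write $\mathfrak A_m$ and $\mathfrak S_m$ for the alternating and symmetric groups, and otherwise use the notation of \cite{ATLAS}. The Steinberg representation $\St$ of $L_2(q)$ is $I(\mathbb P^1(\F_q))\otimes\Q$. We regard $\mathfrak A_6$ as $L_2(9)$. An automorphism of $\mathfrak A_6$ is called \emph{exotic} if it does not come from $\mathfrak S_6$. It exchanges the two classes of subgroups $\mathfrak A_5$ and the two representations $5a$, $5b$ of dimension $5$.

\begin{lemma}\label{lem:A5}
Let $\psi$ be a nontrivial irreducible character of $S$.
\begin{enumerate}
\item If $S=L_2(7)$, then $|\pi(\psi)|\le1$.
\item If $S=\mathfrak A_5$ and $\psi(1)=3$, $4$ or $5$, then $\pi(\psi)$ is contained in $\{2\}$, $\{5\}$ or $\{2,3\}$, respectively.
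\end{enumerate}
\end{lemma}
\begin{proof}
Apply (F2). For $L_2(7)$, a Sylow $7$-subgroup has no fixed vector in degrees $3$ and $6$, and a Sylow $2$-subgroup has none in degree $7$. The character of degree $8$ has $2$-defect zero, and $\mathfrak S_4$ has no fixed vector in it. For $\mathfrak A_5$, use a Sylow $2$-subgroup in degree $3$, a Sylow $5$-subgroup in degree $4$, and $5$-defect zero in degree $5$.
\end{proof}

\begin{lemma}\label{lem:steinberg}
Let $S=L_2(q)$, let $Q$ be a Sylow subgroup of order $q$, and let $L$ be an $S$-lattice in $W=\St$. Then $H^1(S,L)$ is represented by vectors on the line $W^Q$, and it is cyclic of order dividing $q+1$. For $S=\mathfrak A_6$ and a lattice in $5a$ or $5b$, it is cyclic of order dividing $6$.
\end{lemma}
\begin{proof}
The representation $\St$ has defect zero at the prime dividing $q$. By (F1) and Lemma \ref{lem:basic}(2), all classes are represented on $W^Q$. The nonzero vectors of this line have orbits of size $q+1$, so Lemma \ref{lem:basic}(1) applies. For $5a$ and $5b$, argue in the same way with a Sylow $5$-subgroup.
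\end{proof}

\subsection{Two Lemmas on Small Representations}
The first lemma is proved in Appendix \ref{app:simple}.

\begin{lemma}\label{lem:simple}
Let $S$ be a nonabelian simple group, and let $Y$ be a rational representation with $Y^S=0$ and $0<\dim Y\le19$. Suppose that $Y^R\ne0$ for every subgroup $1\ne R\ne S$ whose conjugacy class is stable under all automorphisms of $S$ fixing the character of $Y$. Then one of the following holds:
\begin{enumerate}
\item $S=\mathfrak A_5$, and $Y$ contains the irreducible representation of dimension $4$;
\item $S=L_2(7)$;
\item $S=\mathfrak A_6$, and $Y$ contains $\St$;
\item $S=L_2(13)$ or $L_2(17)$, and $Y=\St$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:exotic}
Let $\Gamma\le\GL_d(\Q)$ be finite, with $d\le9$. Suppose that $\Gamma$ has a quotient $\bar\Gamma$ with $\mathfrak A_6\le\bar\Gamma\le\Aut(\mathfrak A_6)$ which contains an exotic automorphism. Then $d=9$, and $\Gamma$ has a subgroup $\mathfrak A_6$ acting by $\St$.
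\end{lemma}
\begin{proof}
Passing to subgroups, we may assume that $[\bar\Gamma:\mathfrak A_6]=2$ and that no proper subgroup of $\Gamma$ maps onto $\bar\Gamma$. The kernel $F$ of $\Gamma\to\bar\Gamma$ then lies in the Frattini subgroup, so it is nilpotent. Let $D$ be the last term of the derived series of $\Gamma$. It is perfect, it maps onto $\mathfrak A_6$, and it has no other nonabelian composition factor. We claim:
\begin{equation}\label{eq:smallsets}
D\text{ acts trivially on every $\Gamma$-set with at most $9$ elements.}
\end{equation}
Let $H\le\Gamma$ have index at most $9$. The only proper subgroups of index at most $9$ in $\mathfrak A_6$ are the groups $\mathfrak A_5$, and their normalizers have index $12$ in $\bar\Gamma$. So the image of $H$ contains $\mathfrak A_6$. Hence either $H=\Gamma$, or $H$ has index at most $4$ in the preimage of $\mathfrak A_6$. In both cases $H$ contains the perfect group $D$. This proves the claim.

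By \eqref{eq:smallsets}, $D$ fixes every irreducible character of a normal subgroup of $\Gamma$ which occurs in $\C^d$. In particular, it centralizes all abelian normal subgroups.

Suppose that $D$ does not centralize $F$. Let $E\le F$ be minimal among the normal subgroups of $\Gamma$ not centralized by $D$. It is a nonabelian $\ell$-group for some prime $\ell$. By minimality and the three subgroups lemma, $E=[E,D]$. The centralizer of the Frattini subgroup $\Phi(E)$ is normal in $\Gamma$ and contains $D$, so it contains $E$. Thus $\Phi(E)$ is central in $E$.

Take a nonlinear irreducible character $\theta$ of $E$ in $\C^d$, and let $\bar E$ be the quotient of $E$ by the elements acting as scalars in $\theta$. Then $\theta(1)=\ell^m$, and the commutator makes $\bar E$ a symplectic space of dimension $2m$ over $\F_\ell$. The group $D$ acts nontrivially on it, so its image in $\Sp_{2m}(\ell)$ involves $\mathfrak A_6$. Counting Galois conjugates of $\theta$ gives $(\ell-1)\ell^m\le9$. As $\Sp_2(2)$ and $\Sp_2(3)$ are solvable, we must have $\ell=2$ and $m\in\{2,3\}$.

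If $m=2$ and $\theta$ is real, then squaring defines a $D$-invariant nondegenerate quadratic form on $\bar E$. This is impossible since $|\Or_4^\pm(2)|\le120$. If $m=2$ and $\theta$ is not real, then $\Gamma$ preserves $\{\theta,\bar\theta\}$, and it acts on $\bar E$ through $\Sp_4(2)\cong\mathfrak S_6$. If $m=3$, then $\theta$ is the only constituent of degree $8$, so it is $\Gamma$-invariant and realized over $\Q$. The image of $E$ is then extraspecial of plus type, and $\Gamma$ acts on $\bar E$ through $\Or_6^+(2)\cong\mathfrak S_8$. The last two cases contradict \eqref{eq:smallsets}.

So $D$ is a perfect central extension of $\mathfrak A_6$. By \cite{ATLAS}, the nontrivial irreducible rational representations of $6.\mathfrak A_6$ of dimension at most $9$ are $5a$, $5b$, $\St$, and the doubles of the two quaternionic representations of degree $4$. An exotic automorphism exchanges the first two, and also the last two. Since the character of $D$ on $\Q^d$ is $\Gamma$-invariant, it must be $\St$.
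\end{proof}

\subsection{The Bound for All Primes}
For the application we need some information on the case of equality as well.

\begin{proposition}\label{prop:allprimes}
Let $V$ be a rational representation of $G$ of dimension $n\le19$ with $V^G=0$, equipped with an invariant definite form. At least one of the following holds.
\begin{itemize}
\item[(S)] For every $G$-lattice $L$ in $V$, we have $\delta(H^1(G,L))<n$.
\item[(D)] There are mutually orthogonal subspaces $V(p)\subset V$, indexed by the primes, and subgroups $H(p)\le G$ preserving $V(p)$ with $V(p)^{H(p)}=0$, with the following property. For every $G$-lattice $L$ in $V$, the $p$-part of $(V/L)^G$ lies in the image of $V(p)$ and meets the image of $V(p)^\perp$ trivially.
\end{itemize}
In both cases $\delta(H^1(G,L))\le n$.
\end{proposition}
\begin{proof}
Write $B=H^1(G,L)$. In case (D), $B_p$ is a subgroup of $H^1(H(p),L\cap V(p))$. Proposition \ref{prop:oneprime} gives
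\begin{equation}\label{eq:Vp}
\delta(B_p)\le\dim V(p),
\end{equation}
and the last assertion follows. We prove the alternative by induction on $n+|G|$.

\emph{Step 1: reductions.} If $V^H=0$ for a subgroup $H$, then (S) or (D) for $H$ implies the same for $G$. So we may assume:
\begin{itemize}
\item[(i)] $G$ acts faithfully, and every proper subgroup has a nonzero fixed vector.
\end{itemize}
Suppose next that $V=V'\oplus V''$ is an orthogonal sum of nonzero subrepresentations with $\pi(V')\cap\pi(V'')=\emptyset$. Let $p\notin\pi(V'')$. By (F1) and Lemma \ref{lem:basic}(3), the group $B_p$ equals $H^1(G,L\cap V')_p$, and it injects into $H^1(G,\pr'L)$. The same holds with the summands exchanged. Thus $B=H^1(G,L\cap V')\oplus H^1(G,L\cap V'')$.

If one summand satisfies (S), then so does $V$. If both satisfy (D), take $V(p)$ and $H(p)$ from $V'$ when $p\notin\pi(V'')$, and from $V''$ otherwise. Then (D) holds for $V$: for $p\notin\pi(V'')$, the containment follows from the lattice $L\cap V'$, and the trivial intersection from the lattice $\pr'L$. So we may also assume:
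\begin{itemize}
\item[(ii)] $V$ has no such decomposition.
\end{itemize}
If no constituent of $V$ is mixed, then (ii) gives $\pi(V)\subset\{p\}$ for some $p$, and (D) holds with $V(p)=V$ and $H(p)=G$.

\emph{Step 2: the simple group attached to a mixed constituent.} Let $W$ be a mixed constituent with kernel $K$. Put $\bar G=G/K$ and $\bar V=V^K$. By (i), every proper subgroup of $\bar G$ has a nonzero fixed vector in $\bar V$. A nontrivial normal subgroup of $\bar G$ has no fixed vector in $W$, so by (F2) it is not of prime power order. Hence a minimal normal subgroup of $\bar G$ is a product $N=S_1\times\dots\times S_k$ of conjugate nonabelian simple groups. Put $S=S_1$, let $\bar G_1$ be its normalizer, and let $Y$ be the orthogonal complement of $\bar V^S$ in $\bar V$. We claim:
\begin{itemize}
\item[$(*)$] If the $S$-conjugacy class of a subgroup $1\ne R\ne S$ is stable under $\bar G_1$, then $Y^R\ne0$.
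\end{itemize}
Choose a $\bar G$-conjugate $R_i\le S_i$ of $R$ for each $i$, and let $M$ be the normalizer of $\prod R_i$ in $\bar G$. It is a proper subgroup, and $\bar G=NM$ by the Frattini argument. If $Y^R=0$, then $\bar V^{R_i}=\bar V^{S_i}$ for all $i$. Then $\bar V^M\subset\bar V^N$, so $\bar V^M=\bar V^{\bar G}=0$, a contradiction.

Since $\bar G_1$ fixes the character of $Y$, Lemma \ref{lem:simple} applies to $(S,Y)$. The case $S=L_2(7)$ is excluded by (F3) and Lemma \ref{lem:A5}(1).

Suppose that $S=\mathfrak A_5$ for every choice of $W$ and $N$. By Lemma \ref{lem:A5}(2), every mixed constituent has $\pi(W)=\{2,3\}$. As $Y$ contains the representation of dimension $4$, some constituent $W'$ of $V$ has $\pi(W')\subset\{5\}$, by (F3). Let $V'$ be the sum of the isotypic components whose set of primes meets $\{2,3\}$. Then $V=V'\oplus V'^\perp$ contradicts (ii).

We may therefore assume that $S=L_2(q)$ with $q\in\{9,13,17\}$, and that $Y$ contains $\St$. We will prove (S).

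\emph{Step 3: the possibilities for $Y$.} For $q=13,17$ we have $Y=\St$. Let $q=9$. The nontrivial irreducible rational representations of $\mathfrak A_6$ are $5a$, $5b$, $\St$, $10$ and $16$. The permutation characters on the cosets of the subgroups $\mathfrak A_5$ are $1+5a$ and $1+5b$. Applying $(*)$ to these subgroups, we find two possibilities:
\begin{itemize}
\item $Y=\St+5a+5b$;
\item $Y$ is $\St$, $2\St$ or $\St+10$, and $\bar G_1$ induces an exotic automorphism.
\end{itemize}

If $\dim Y=19$, then $V=Y$, and $G=S$ by (i). So $V=\St+5a+5b$, and $|B|$ divides $10\cdot6\cdot6$ by Lemmas \ref{lem:basic}(3) and \ref{lem:steinberg}. Let $Q$ be a Sylow $3$-subgroup. Its normalizer $3^2{:}4$ acts on $V^Q$ by three characters with values $\pm1$. Hence a subgroup of index $20$ in $G$ fixes $V^Q$. By Lemma \ref{lem:basic}, $B_2$ is killed by $4$. Thus $\delta(B)\le4+8+4<19$.

From now on $Y=\St$ or $2\St$. The groups $S_i$ with $i\ge2$ commute with $S$. They act on $Y$ through a subgroup of $\GL_2(\Q)$, hence trivially. So the orthogonal complement $Y^*$ of $\bar V^N$ in $\bar V$ is the direct sum of the $k$ conjugates of $Y$. If $Y^*$ consists of more than one Steinberg representation, then $q=9$ and $\dim Y^*=18$. In that case $|B|$ divides $10\cdot10\cdot2$. By Proposition \ref{prop:oneprime} there is no element of order $25$, so
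\begin{equation}\label{eq:200}
\delta(B)\le7+8<18\le n.
\end{equation}

\emph{Step 4: a single Steinberg representation.} It remains to treat the case where $S$ is normal in $\bar G$ and $W=Y=\St$. The centralizer of $S$ in $\bar G$ is a normal subgroup of scalars, hence trivial. So $\bar G\le\Aut(S)$, and $\bar G/S$ is abelian. Write
\[
V=W\oplus\bar V^S\oplus V''
\]
as an orthogonal sum. For $q=13,17$ we have $\dim V''\le6$. For $q=9$ the group $\bar G$ contains an exotic automorphism. Then $S$ is a proper subgroup, so $\bar V^S\ne0$ and $\dim V''\le9$. Let $G_0$ be the kernel of the action of $G$ on $V''$.

Suppose that $G_0$ acts trivially on $W$. Then the image of $G$ in $\GL(V'')$ has quotient $\bar G$. Since $\GL_6(\Q)$ has no element of order $13$ or $17$, we have $q=9$. By Lemma \ref{lem:exotic}, a subgroup $\mathfrak A_6$ of this image acts on $V''$ by $\St$. So $n=19$ and $|B|$ divides $10\cdot2\cdot10$, and \eqref{eq:200} holds again.

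Otherwise the image of $G_0$ in $\bar G$ contains $S$. The commutator subgroup of $G_0$ then acts on $W$ through $S$, and it acts trivially on $V'=W^\perp$. Put
\[
C=(W/(L\cap W))^S,\qquad B'=H^1(G,L\cap V').
\]
If $x=x_W+x'\in W\oplus V'$ represents an element of $B$, then $(s-1)x_W\in L$ for all $s\in S$. So $x_W$ represents an element of $C$.

Let $Q$ be as in Lemma \ref{lem:steinberg}. The action of $N_{\bar G}(Q)$ on the line $W^Q$ defines a character $\varepsilon\colon\bar G/S\to\{\pm1\}$. By that lemma, $G$ acts through $\varepsilon$ on the $S$-cohomology of every $G$-lattice in $W$. If $p$ is odd and $\varepsilon\ne1$, Lemma \ref{lem:basic}(3) gives $B_p=B'_p$. In the other cases $G$ fixes $C_p$, because $|C_2|\le2$. An element of $B_p$ has a representative $x$ for which the class of $x_W$ lies in $C_p$. Then $x_W$ is fixed by $G$ modulo $L$, and hence so is $x'$. Thus $B_p$ is a quotient of $C_p\oplus B'_p$.

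By induction $\delta(B')\le n-q$. Also $\delta(C)\le\delta(\Z/(q+1))$, which is $5$, $7$ or $9$ for $q=9$, $13$ or $17$. Therefore $\delta(B)<n$.
\end{proof}

Together with \eqref{eq:inj}, this completes the proof of Theorem \ref{thm:lattice}.

\begin{remark}
A solvable group has no nontrivial mixed representation. So for solvable $G$, Step 1 proves Theorem \ref{thm:lattice}(3) in every rank. We do not know whether the restriction $n\le19$ can be removed for all finite groups.
\end{remark}

\section{Constraints for K3 Surfaces}\label{sec:constraints}

In Theorem \ref{thm:main}, it is clear that (1) implies (2).

\begin{proof}[Proof of Theorem \ref{thm:main}, (2) implies (3)]
Put $N=\Pic(\overline X)$. In characteristic zero it embeds primitively in $\Lambda$ \cite[Chapter 17]{Huy16}. The Galois group acts through a finite group $G\le\Or(N)$, and $B=H^1(G,N)$ by inflation. Since $G$ fixes an ample class, $L=(N^G)^\perp$ is negative definite, of rank $n\le\rho-1$. The group $G$ acts trivially on the torsion-free module $N/L$, so there is an exact sequence
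\begin{equation}\label{eq:glue}
0\to N/(N^G\oplus L)\to H^1(G,L)\to B\to0.
\end{equation}
Proposition \ref{prop:allprimes} gives $\delta(B)\le\delta(H^1(G,L))\le n\le\rho-1$.

Suppose that $B$ is exceptional. The odd $q_i$ contribute an even number to $\delta(B)=19$, and so do the $q_i\in\{2,4\}$ taken together. Hence the number of $q_i\in\{8,16\}$ is odd. It must be $1$.

All the inequalities above are now equalities. Thus $\rho=20$, and \eqref{eq:glue} gives $B=H^1(G,L)$ and $N=\Z h\oplus L$, where $h$ generates $N^G$. The group $A_N=A_{\Z h}\oplus A_L$ has two generators, and $A_{\Z h}$ has even order. So the $2$-part of $A_L$ is cyclic. Equivalently, the radical of $L/2L$ has dimension at most $1$.

Alternative (D) of Proposition \ref{prop:allprimes} holds for $V=L\otimes\Q$, with equality in \eqref{eq:Vp} for every $p$. Let $L_0=L\cap V(2)$, let $L_1$ be the orthogonal projection of $L$ to $V(2)$, and let $P$ be a Sylow $2$-subgroup of $H(2)$. Restriction embeds $B_2$ in $H^1(P,L_0)$, and $\delta(B_2)=\rank L_0$. By Proposition \ref{prop:oneprime},
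\[
L_0^P=0,\qquad (V(2)/L_0)^P=B_2.
\]
Every vector of $L_1$ is congruent modulo $L$ to a vector of $V(2)^\perp$. So (D) gives $(L_1/L_0)^P=0$. A $2$-group acting on a nonzero finite abelian $2$-group has a nonzero fixed point, hence $L_1/L_0$ has odd order. Therefore $L_0\otimes\Z_2$ is an orthogonal direct summand of $L\otimes\Z_2$, and the radical of $L_0/2L_0$ has dimension at most $1$.

By Proposition \ref{prop:equality}, $L_0$ has a $P$-submodule $\bigoplus I(\Omega_i)$ of odd index, where the $|\Omega_i|$ are the elementary divisors of $B_2$. Exactly one of them is at least $8$. By Proposition \ref{prop:parity}, the number $2$ occurs an even number of times, a contradiction.
\end{proof}

\section{Construction of K3 Surfaces}\label{sec:construction}

\subsection{A Criterion for Galois Actions}
Let $N\subset\Lambda$ be a primitive sublattice of signature $(1,19)$, with orthogonal complement $T$. Let $G\le\Or(N)$ be finite. We consider three conditions:
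\begin{itemize}
\item[(a)] $G$ fixes a vector $h\in N$ with $h^2>0$ which is orthogonal to no root of $N$;
\item[(b)] for every $g\in G$ there is $u\in\SO(T\otimes\widehat\Z)$ such that $g\oplus u$ preserves $\Lambda\otimes\widehat\Z$;
\item[(c)] if $g\in G$, $\zeta\in\SO(T)$ and $g\oplus\zeta$ preserves $\Lambda$, then $g=1$ and $\zeta=1$.
\end{itemize}

We use the main theorem of complex multiplication for K3 surfaces, due to Rizov \cite{Riz05}; see also \cite{MP15}, and \cite{Val21} for this formulation. Let $X$ be a complex K3 surface of Picard number $20$, with transcendental lattice $T(X)\subset H^2(X,\Z(1))$. Let $E\subset\C$ be the imaginary quadratic field of Hodge endomorphisms of $T(X)_\Q$. For $\tau\in\Aut(\C/E)$, let $\tau^*$ be the pullback on \'etale cohomology along the projection $X^\tau\to X$. If $s$ is a finite id\`ele of $E$ whose Artin symbol is $\tau|_{E^{\rm ab}}$, then there is a Hodge isometry $\eta\colon T(X)_\Q\to T(X^\tau)_\Q$ such that
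\begin{equation}\label{eq:CM}
\tau^*=\eta\circ(s/\bar s)\quad\text{on }T(X)\otimes\Af.
\end{equation}
The other normalization of the Artin map replaces $s$ by $s^{-1}$, which makes no difference below.

\begin{proposition}\label{prop:descent}
If \textup{(a)}, \textup{(b)} and \textup{(c)} hold, then there is a K3 surface over a number field with geometric Picard lattice $N$, such that the image of the Galois group in $\Or(N)$ is $G$.
\end{proposition}
\begin{proof}
By (a) and the surjectivity of the period map, there is a marked complex K3 surface $X$ with Picard lattice $N$ on which $h$ is ample \cite{Huy16}. It has a model $X_0$ over $\overline\Q$ \cite{SI77}. Let $\Gamma$ be the group of automorphisms of the $\Q$-scheme $X_0$ whose action on $N$ belongs to $G$.

We first show that $\Gamma\to G$ is surjective. Take $g\in G$, and $u$ as in (b). The algebraic group $\SO(T_\Q)$ is the norm one torus of $E$. By Hilbert's Theorem 90, $u^{-1}=s/\bar s$ for a finite id\`ele $s$. Choose $\tau$ and $\eta$ as in \eqref{eq:CM}, and put
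\[
\Phi=(\tau^*\circ g)\oplus\eta\colon H^2(X,\Q(1))\to H^2(X^\tau,\Q(1)).
\]
This is a rational Hodge isometry. Over $\Af$ it equals $\tau^*\circ(g\oplus u)$, so it is integral. It sends $h$ to the ample class $\tau^*h$. By the Torelli theorem, $\Phi$ is the push-forward by an isomorphism $X\to X^\tau$. This isomorphism is defined over $\overline\Q$, because K3 surfaces have no nonzero vector fields. Composing it with the projection $X_0^\tau\to X_0$ gives an element of $\Gamma$ which acts as $g$.

Next, the homomorphism $\Gamma\to\Gal(\overline\Q/\Q)$ is injective. Indeed, an element of its kernel is an automorphism of $X$, and it acts on $T$ by a Hodge isometry, that is, by an element of $\SO(T)$. By (c) it acts trivially on $\Lambda$, so it is the identity.

Choose a model $X_1$ of $X_0$ over a number field $k_1$ with trivial Galois action on $N$. It gives an inclusion $\Gal(\overline\Q/k_1)\subset\Gamma$. Hence $\Gamma$ is identified with an open subgroup $\Gal(\overline\Q/k)$. After enlarging $k_1$, we may assume that $k_1/k$ is Galois. Then $\Gamma$ defines a descent datum on the projective variety $X_1$ for $k_1/k$. The resulting surface over $k$ has the required Galois action.
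\end{proof}

\subsection{Local Models}\label{subsec:local}
From now on, $B=\bigoplus\Z/q_i$ is a non-exceptional group with $\delta=\delta(B)\le19$. Put $I_q=I(\Z/q)$, a module over the cyclic group $\Z/q$. It is isomorphic to its dual, and $H^1(\Z/q,I_q)\cong\Z/q$. Let
\[
M'=\bigoplus_iI_{q_i}.
\]
We let the product of the groups $\Z/q$, one for each distinct value $q$ of the $q_i$, act on $M'$. The factor $\Z/q$ acts diagonally on the copies of $I_q$ and trivially on the other summands.

Let $\sigma$ be the number of even values $q$ which occur with odd multiplicity. If $\sigma\le2$, put $M=M'$. Suppose $\sigma\ge3$. Since $\delta\le19$, these values are $\{2,4,8\}$ or $\{2,4,16\}$. Then $\delta$ is odd, and $\delta\le17$ because $B$ is not exceptional. In this case we obtain $M$ from $M'$ by replacing one copy of $I_2$ with $J=\Z^2$. A new factor $(\Z/2)^2$ of the group acts on $J$ by $-1$ and by the exchange of coordinates, and the old factors act trivially on $J$. The fixed points on $(\Q/\Z)^2$ are $0$ and $(\frac12,\frac12)$, so $J$ has first cohomology $\Z/2$.

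Let $G$ be the resulting abelian subgroup of $\GL(M)$. In both cases
\[
M^G=0,\qquad H^1(G,M)\cong B,\qquad t:=20-\rank M\ge1.
\]
We give $\Z^t$ the trivial action.

\begin{lemma}\label{lem:local}
For every prime $p$, there is an even unimodular $\Z_p$-lattice $\Lambda_p$ of rank $22$ and determinant $-1$, with an action of $G$, with the following property. It has a primitive nondegenerate sublattice $N_p$ which is isomorphic to $(M\oplus\Z^t)\otimes\Z_p$ as a $G$-module, and $G$ acts trivially on $N_p^\perp$.
\end{lemma}
\begin{proof}
Arrange the copies of each $I_q$ in $M$ in pairs, leaving at most one. Give each pair $I_q\oplus I_q\cong I_q\oplus I_q^\vee$ the hyperbolic form. Give $J$, if present, the form $U$. Give each remaining $I_q$ the form $A_{q-1}$, which is unimodular over $\Z_p$ unless $p\mid q$. Let $j$ be the number of remaining summands with $p\mid q$. Then $j\le2$. This holds by construction for $p=2$, and because $q\le20$ for odd $p$.

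If $p\mid q$, the $\Z_p$-lattices $A_{q-1}$ and $\langle q(1-q)\rangle$ have opposite discriminant forms, and $G$ acts trivially on the discriminant group of $A_{q-1}$. So they glue to an even unimodular lattice, on which $G$ acts fixing the new line. We obtain an even unimodular lattice $\Lambda_p'$ of rank $20-t+j$ containing $M\otimes\Z_p$ primitively.

Put $\Lambda_p=\Lambda_p'\oplus\Lambda_p''$, where $\Lambda_p''$ is even unimodular of rank $t+2-j\ge t$, with trivial action. This rank is positive. For $p=2$ it is even, since $\Lambda_2'$ has even rank. So we can choose $\Lambda_p''$ with $\det\Lambda_p=-1$. Finally, let $N_p$ be the sum of $M\otimes\Z_p$ and a primitive nondegenerate sublattice of rank $t$ in $\Lambda_p''$.
\end{proof}

\subsection{A Global Lattice}

\begin{proposition}\label{prop:global}
There is a primitive sublattice $N\subset\Lambda$ of signature $(1,19)$ with a faithful action of $G$, such that $G$ fixes a vector of positive square, condition \textup{(b)} holds, and
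\begin{equation}\label{eq:module}
N\otimes\Z_p\cong(M\oplus\Z^t)\otimes\Z_p\quad\text{as $G$-modules, for all $p$ dividing $|G|$.}
\end{equation}
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of primes dividing $2|G|$, and put $V=(M\oplus\Z^t)\otimes\Q$. As $G$ is abelian, we can write $V=\bigoplus_jK_j$. Here $G$ acts on $K_j$ through a character $\chi_j$, and $K_j$ is the cyclotomic field generated by its values. Let $K_j^+$ be the maximal real subfield. Diagonalizing the quadratic or hermitian form on each isotypic component, we find for $p\in\Sigma$ an equivariant isometry
\[
N_p\otimes\Q_p\cong\bigoplus_j\big(K_j\otimes\Q_p,\ \operatorname{Tr}(\lambda_{j,p}x\bar y)\big),\qquad\lambda_{j,p}\in(K_j^+\otimes\Q_p)^\times.
\]
Only the class of $\lambda_{j,p}$ modulo elements $z\bar z$ matters. We will choose $\lambda_j\in K_j^+$ in these classes, and give $V$ the form $\bigoplus\operatorname{Tr}(\lambda_jx\bar y)$.

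First consider the indices with $K_j=\Q$. By Dirichlet's theorem, we can take for $\lambda_j$ a $\Sigma$-unit times a prime $\ell_j\notin\Sigma$, with any prescribed sign. We take the $\ell_j$ distinct. We take $\lambda_j>0$ for one index with $\chi_j=1$, and $\lambda_j<0$ for the others.

The remaining $\lambda_j$ will be totally negative, so $V$ will have signature $(1,19)$. Modulo squares, the determinant of $V$ does not depend on their choice. Denote it by $-d$, where $d>0$, and put $E=\Q(\sqrt{-d})$.

For each index with $K_j\ne\Q$, choose a new prime $\ell_j\notin\Sigma$ which is unramified in $K_jE$, with Frobenius equal to complex conjugation. Choose a prime $\mathfrak l_j$ of $K_j^+$ above it. Then $\mathfrak l_j$ has degree one and is inert in $K_j$, and $\ell_j$ is inert in $E$. By the existence theorem for Hilbert symbols \cite[71:19]{OM63}, there is a totally negative $\lambda_j$ with the prescribed classes above $\Sigma$ which is a local norm from $K_j$ at all other finite places, except possibly at $\mathfrak l_j$. The class at $\mathfrak l_j$ is the one required by the product formula.

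Let $\ell\notin\Sigma$. The fields $K_j$ are unramified at $\ell$. So $V\otimes\Q_\ell$ contains a $G$-stable lattice $N_\ell$ which is the orthogonal sum of a unimodular lattice and a $G$-stable lattice $D$ of one of three kinds:
\begin{enumerate}
\item $D=0$;
\item $\ell=\ell_j$ with $K_j=\Q$, and $D=\langle\lambda_j\rangle$;
\item $\ell=\ell_j$ with $K_j\ne\Q$, and $D$ is the ring of integers of the unramified quadratic extension of $\Q_\ell$, with the form $\ell\operatorname{Tr}(x\bar y)$.
\end{enumerate}
Put $T_\ell=D(-1)\oplus D'$, where $D'$ is unimodular of rank $2-\rank D$ and $\det T_\ell=d$ modulo squares. In cases (1) and (2), such a $D'$ exists because $d$ and $\det D$ have valuations of the same parity. In case (3) the condition holds automatically, since $-\det D$ and $-d$ both lie in the class of a nonsquare unit.

Let $G$ act on $T_\ell$ trivially in case (1), by the scalar $\chi_j$ in case (2), and as on $D$ in case (3). This action has determinant $1$. Gluing $D$ to $D(-1)$ along the diagonal of their discriminant groups gives a $G$-stable unimodular overlattice $\Lambda_\ell$ of $N_\ell\oplus T_\ell$. It has determinant $-1$, and $N_\ell$ is primitive in it.

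Together with Lemma \ref{lem:local}, this shows that $V$ embeds in $\Lambda\otimes\Q$ at every finite place. It also does so over $\R$. By Hasse--Minkowski, $\Lambda\otimes\Q\cong V\oplus T_\Q$ for a positive definite plane $T_\Q$. By Witt's theorem, we may regard each local lattice $\Lambda_\ell$, including those with $\ell\in\Sigma$, as a lattice in $(V\oplus T_\Q)\otimes\Q_\ell$. For almost all $\ell$, we replace it by the completion of the sum of $M\oplus\Z^t$ and a fixed lattice in $T_\Q$, with $G$ acting trivially on the latter.

These local lattices are the completions of an even unimodular lattice of signature $(3,19)$, which we identify with $\Lambda$. The lattice $N=\Lambda\cap V$ has all the required properties.
\end{proof}

\subsection{Removing the Roots}

\begin{proposition}\label{prop:rootless}
The lattice $N$ in Proposition \ref{prop:global} can be chosen to satisfy \textup{(a)} and \textup{(c)} as well.
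\end{proposition}
\begin{proof}
Fix $h\in N^G$ with $h^2>0$. Form a finite list of nonzero vectors of $N$, consisting of the roots orthogonal to $h$, the vector $h$, and one nonzero vector of $(g-1)N$ for each $g\ne1$. To the vectors $w$ in this list assign distinct primes $\ell=\ell_w\ge5$ such that
\[
\ell\equiv1\pmod{|G|},\qquad\ell\text{ splits in }E,\qquad\ell\nmid\det N,\qquad w\notin\ell N.
\]
We modify $\Lambda$ at each of these primes. In the rest of the proof, a subscript $\ell$ denotes completion.

We have $\Lambda_\ell=N_\ell\oplus T_\ell$ and $T_\ell\cong U$. The lattice $N_\ell$ is the direct sum of the eigenlattices $N_\chi$ for the characters $\chi\colon G\to\Z_\ell^\times$, and $N_\chi$ is dual to $N_{\chi^{-1}}$. Choose $\chi$ such that the component $w_\chi$ is nonzero modulo $\ell$. If $\chi^2=1$, choose an orthogonal basis of $N_\chi$, and let $H$ be spanned by a basis vector which has unit coefficient in $w_\chi$. Otherwise, let $H$ be spanned by $w_\chi$ and a vector of $N_{\chi^{-1}}$ whose pairing with it is $1$. In both cases $H$ is a $G$-stable unimodular summand of $N_\ell$, and the $H$-component of $w$ is not in $\ell H$.

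We can write $T_\ell=H(-1)\oplus H'$. Let $G$ act on $T_\ell$ by the scalar $\chi$ if $\rank H=1$, and as on $H$ if $\rank H=2$. This action has determinant $1$. Replace the summand $H\oplus H(-1)$ of $\Lambda_\ell$ by
\[
\{(x,y)\in\ell^{-1}H\oplus\ell^{-1}H(-1)\ :\ x-y\in\ell H\}.
\]
This lattice is again unimodular and $G$-stable.

After all these modifications we have a new copy of the K3 lattice. Its intersection $N'$ with $V$ is a sublattice of $N$, obtained by replacing $H$ with $\ell H$ at each $\ell=\ell_w$. Conditions (b) and \eqref{eq:module} still hold. No vector of our list belongs to $N'$, so (a) holds for a multiple of $h$.

It remains to check (c). Let $T'$ be the new orthogonal complement. Suppose that $g\in G$ and $\zeta\in\SO(T')$ agree on $A_{N'}\cong A_{T'}$. For $\ell=\ell_w$, the $\ell$-part of this group is $\ell^{-1}H/\ell H$. For $w=h$ the character $\chi$ is trivial, so $\zeta$ acts trivially on this part. A nontrivial element of $\SO(T')$ has $\det(1-\zeta)\in\{1,2,3,4\}$, which is prime to $\ell$. Hence $\zeta=1$, and $g$ acts trivially on $A_{N'}$. If $g\ne1$, take the vector $w\in(g-1)N$ of our list. Its $H$-component is nonzero modulo $\ell$, so $g$ acts nontrivially on $H/\ell H$, a contradiction.
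\end{proof}

\subsection{Lowering the Picard Number}

\begin{lemma}\label{lem:lower}
Let $X$ be a K3 surface over a number field $k$. Let $N_0\subset\Pic(\overline X)$ be a primitive Galois-stable sublattice containing an ample class. Then there are a finite extension $k'/k$ and a K3 surface $X'$ over $k'$ with geometric Picard lattice $N_0$, such that the Galois actions for $X/k$ and $X'/k'$ have the same image in $\Or(N_0)$.
\end{lemma}
\begin{proof}
Some invariant class $h\in N_0$ comes from a very ample line bundle on $X$. Embed $X$ by its complete linear system, and consider the open part of the Hilbert scheme parametrizing smooth, linearly normal K3 surfaces. Regard $N_0$ as an \'etale group scheme over $k$. The homomorphisms from $N_0$ to the relative Picard scheme which send $h$ to $\mathcal O(1)$ form a scheme locally of finite type over $k$, and $X$ gives a $k$-point of it. By the local Torelli theorem, this scheme is smooth at that point, and the very general nearby complex surface has Picard lattice $N_0$.

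Let $S$ be a smooth connected affine neighbourhood of the point, and let $f\colon\mathcal X\to S$ be the family. As $S$ has a $k$-point, it is geometrically integral. The lattice $N_0$ is primitive in the cohomology of each geometric fibre, and $\pi_1(S)$ acts on it through the quotient $\Gal(\bar k/k)$.

Fix a prime $\ell$. By Hilbert irreducibility for $\ell$-adic representations \cite[\S10.6]{Ser89}, there is a closed point $s\in S$ such that the Galois group of $k(s)$ has the same image as $\pi_1(S)$ on the stalk of $R^2f_*\Z_\ell(1)$. A divisor class on the geometric fibre at $s$ therefore has finite orbit under geometric monodromy. By the theorem of the fixed part, it remains of type $(1,1)$ on all fibres. So it lies in $N_0$, and we take $X'=\mathcal X_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (3) implies (1)]
By Propositions \ref{prop:descent} and \ref{prop:rootless}, there is a K3 surface over a number field with geometric Picard lattice $N$ and Galois image $G$. By \eqref{eq:module}, its algebraic Brauer group is
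\[
H^1(G,N)\cong H^1(G,M)\cong B.
\]
This settles $\rho=20$.

Let $\delta+1\le\rho\le19$. Then $1\le\rho-\delta\le t$. Choose a subspace of $V^G$ of dimension $\rho-\delta$ containing an ample class. Add to it all nontrivial isotypic components of $V$, except the line $\Q(1,-1)\subset J\otimes\Q$ when $J$ is present. Let $N_0$ be the intersection of the resulting space with $N$. It has rank $\rho$.

By \eqref{eq:module}, at each prime dividing $|G|$ the module $N_0$ is the sum of a trivial module, the summands $I_q$ of $M$, and the line $\Z(1,1)\subset J$ when $J$ is present. The group acts on this line by a nontrivial sign, so it contributes $\Z/2$, as $J$ does. Hence $H^1(G,N_0)\cong B$, and Lemma \ref{lem:lower} completes the proof.
\end{proof}

\appendix

\section{Simple Groups with a Character of Degree at Most $19$}\label{app:simple}

By Hiss--Malle \cite{HM01}, a nonabelian simple group with a nontrivial complex irreducible character of degree at most $19$ is an alternating group, a group $L_2(q)$, one of $L_3(3)$, $M_{11}$, $M_{12}$, or one of the groups in Table \ref{table:simple}. Character degrees and permutation characters of maximal subgroups can be found in \cite{ATLAS}. The permutation character on the cosets of a Borel subgroup consists of the principal series unipotent characters.

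\begin{table}[ht]
\begin{tabular}{|l|l|r|l|}
\hline
$S$ & $R$ & Index & Degrees in the permutation character\\\hline
$U_3(3)$ & Borel & $28$ & $1+27$\\
$U_3(4)$ & Borel & $65$ & $1+64$\\
$Sz(8)$ & Borel & $65$ & $1+64$\\
$U_4(2)$ & parabolic & $45$ & $1+20+24$\\
$U_5(2)$ & parabolic & $165$ & $1+44+120$\\
$S_4(4)$ & Borel & $425$ & $1+34+34+2\cdot50+256$\\
$S_4(5)$ & parabolic & $156$ & $1+65+90$\\
$S_6(2)$ & $U_4(2){:}2$ & $28$ & $1+27$\\
$S_6(3)$ & parabolic & $364$ & $1+168+195$\\
$G_2(3)$ & Borel & $1456$ & $1+91+91+2\cdot104+2\cdot168+729$\\
$J_2$ & $U_3(3)$ & $100$ & $1+36+63$\\\hline
\end{tabular}
\medskip
\caption{Subgroups whose conjugacy class is stable under $\Aut(S)$}
\label{table:simple}
\end{table}

\begin{proof}[Proof of Lemma \ref{lem:simple}]
Outside the listed cases, we exhibit a subgroup $R$ with $Y^R=0$ whose class has the required stability. By Frobenius reciprocity, $Y^R=0$ means that $Y$ shares no constituent with the permutation character on $S/R$. This settles the groups in Table \ref{table:simple}.

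Let $S=L_2(q)$, where we include $\mathfrak A_5=L_2(4)$ and $\mathfrak A_6=L_2(9)$. If $Y$ does not contain $\St$, take a Borel subgroup. Otherwise $q\le19$, and $Y=\St$ when $q\ge11$, by dimension. For $q=8$, take $R=D_{18}$. Its permutation character is $1$ plus three Galois conjugate characters of degree $9$, which cannot occur in $Y$. For $q=11,16,19$, take the normalizer of a nonsplit torus, which is transitive on $\mathbb P^1(\F_q)$. The values $q=4,7,9,13,17$ remain.

Let $S=\mathfrak A_m$ with $m\ge7$. If $Y$ does not contain the standard representation of dimension $m-1$, take $R=\mathfrak A_{m-1}$. Otherwise $Y$ is a multiple of it, since the only other nontrivial irreducible rational representations of dimension at most $19$ have dimension $14$ or $15$. Then any transitive subgroup has no fixed vector. Take a Sylow $m$-subgroup if $m$ is prime, and the stabilizer of a nontrivial partition into equal blocks if $m$ is composite.

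Let $S=L_3(3)$. Then $Y$ is irreducible of dimension $12$ or $13$. In the first case take a Sylow $13$-subgroup. In the second take a Borel subgroup, with permutation character $1+2\cdot12+27$.

Let $S=M_{11}$, which has no outer automorphisms. Then $Y$ is irreducible of dimension $10$ or $11$. Take $R=L_2(11)$ or $R=M_{10}$, respectively. Their permutation characters are $1+11$ and $1+10$.

Let $S=M_{12}$. Then $Y$ is one of the two representations of dimension $11$. Take the class of subgroups $M_{11}$ whose permutation character contains the other one. Only inner automorphisms fix the character of $Y$.
\end{proof}

\section{Enumeration of the Groups}\label{app:count}

Write $q^a$ for $(\Z/q)^a$ and a product for a direct sum. As we saw in \S\ref{sec:constraints}, an exceptional group has exactly one elementary divisor equal to $8$ or $16$. So the exceptional groups are $2\cdot4\cdot16$ and the fourteen groups $2\cdot4\cdot8\cdot C$, where $C$ is one of
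\begin{gather*}
2^8,\quad 2^6\cdot3,\quad 2^4\cdot3^2,\quad 2^2\cdot3^3,\quad 3^4,\quad 2^4\cdot5,\quad 2^2\cdot3\cdot5,\\
3^2\cdot5,\quad 5^2,\quad 2^2\cdot4^2,\quad 3\cdot4^2,\quad 2^2\cdot7,\quad 3\cdot7,\quad 9.
\end{gather*}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The number of groups with $\delta(B)=n$ is the coefficient of $x^n$ in $\prod_q(1-x^{q-1})^{-1}$, where $q$ runs over the prime powers. Summing these coefficients, and removing the exceptional groups for $\rho=20$, gives Table \ref{table:count}.

The bound on the order follows from $q\le2^{q-1}$, with equality only for $q=2$. The statement on orders of elements holds because no cyclic group is exceptional. Among the $m$ with $\delta(\Z/m)\le19$ and $2$-part $1$, $2$, $4$, $8$ or $16$, the largest are $315$, $630$, $660$, $840$ and $80$, respectively.
\end{proof}

\begin{table}[ht]
\begin{tabular}{|l|rrrrrrrrrr|}
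\hline
$\rho$ & 1&2&3&4&5&6&7&8&9&10\\
Groups & 1&2&4&7&12&18&28&41&60&84\\\hline
$\rho$ & 11&12&13&14&15&16&17&18&19&20\\
Groups & 118&160&218&289&383&499&650&832&1066&1333\\\hline
\end{tabular}
\medskip
\caption{The number of algebraic Brauer groups for each Picard number}
\label{table:count}
\end{table}

\end{document}
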